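\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Matching Intrinsic and Optimal Error Thresholds for Quantum Codes with Many Logical Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approximate quantum error correction (AQEC) relative entropy, which equals the loss of coherent information, defines an intrinsic error threshold of a quantum memory. This threshold equals the optimal recovery threshold when the code dimension $K$ is bounded. For growing $K$, the known converse carries the factor $\log K$ of Fano's inequality. Here we determine what remains of this factor when the entropy is evaluated at slightly weaker noise than the recovery infidelity $\epsilon$. For stabilizer codes under independent Weyl faults it disappears, so the two thresholds coincide for any number of logical qudits. For an arbitrary code on $n$ qudits under arbitrary single-qudit Markovian noise, an $\mathcal O(\epsilon)$ deformation of the code space lowers the entropy to $\mathcal O(\epsilon\log(n/\epsilon))$. Two constant-rate examples show that the deformation and the factor $\log n$ are both necessary. In particular, a code family can have a positive optimal threshold while its intrinsic threshold is zero and stays zero under every small deformation.
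\end{abstract}

\maketitle

\section{Introduction}

A quantum memory is below its optimal error threshold if some recovery channel restores the logical state with an infidelity $\epsilon$ that vanishes as the number $n$ of qudits grows \cite{dennis}. Optimizing over recoveries is hard, so thresholds are often located through the coherent information \cite{fan,colmenarez}. Zhao and Liu \cite{zhaoliu} connected this practice to the Knill-Laflamme condition \cite{kl}. They measured the violation of that condition by the approximate quantum error correction (AQEC) relative entropy $S$, and defined an intrinsic threshold by $S\to0$. Their main theorem shows that $S\to0$ always implies $\epsilon\to0$, and that the converse holds if the code dimension $K$ is bounded. If $K$ diverges, $\epsilon\to0$ gives only $S/\log K\to0$. Their theorem on stabilizer codes has the same restriction.

The restriction affects every code of constant rate, and it persists in later work. The converses in Refs.~\cite{bao,ruiz,xu} need $\epsilon\log K\to0$. Ref.~\cite{niwa} identifies the two thresholds for CSS codes, but its quantitative bound covers only the direction from $S$ to $\epsilon$. Dimension-free criteria are known for other quantities, including fidelities \cite{beny,zheng}, the mutual trace distance \cite{kim}, and R\'enyi coherent informations, which describe a postselected channel \cite{vijay}. Kim \cite{kim} points out that no such two-way bound is known for the coherent information itself. The recent strong converses \cite{tomamichel,beigi} concern entropies on the scale of $n$, and do not decide whether $S\to0$. Is the intrinsic threshold still the optimal one when there are many logical qudits?

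We answer this question by comparing $S$ at one noise strength with $\epsilon$ at a slightly larger one. Such a margin does not move a threshold. For arbitrary codes and single-qudit Markovian noise, it lets us replace $\log K$ by $\log n$ after a small deformation of the code space (Theorem~\ref{thm1}). At constant rate, this relaxes the required decay of $\epsilon$ from $o(1/n)$ to $o(1/\log n)$. For stabilizer codes under Weyl noise we need neither a deformation nor a size-dependent factor, so the two thresholds always agree (Theorem~\ref{thm2}). Finally, two imperfect encodings show that the thresholds can differ for AQEC codes, and that the general bound is tight (Theorem~\ref{thm3}).

\section{AQEC relative entropy and code deformations}

Let $\cC$ be a code in a system $Q$ of $n$ qudits of dimension $d$. It has dimension $K$, projection $P$ and encoding isometry $V$. Let $\ket\Phi$ be maximally entangled between the logical space and a reference $A$, and put $\ket\Psi=(I\otimes V)\ket\Phi$. All logarithms are natural.

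For a noise channel $\mathcal N$ with Kraus operators $E_u$, Ref.~\cite{zhaoliu} forms the matrices
\begin{equation}
(\Lambda+B)_{uv,q_1q_2}=\frac{\bra{q_1}E_u^\dagger E_v\ket{q_2}}{K},\qquad
\Lambda_{uv,q_1q_2}=\frac{\tr(PE_u^\dagger E_v)}{K^2}\,\delta_{q_1q_2},
\end{equation}
where $\{\ket q\}$ is an orthonormal basis of $\cC$. The Knill-Laflamme condition is $B=0$. By Lemma 1 of that work, the AQEC relative entropy is
\begin{equation}
S_\cC\equiv S(\Lambda+B\|\Lambda)=I(A:E)=\log K-I_c .
\end{equation}
Here $E$ is the environment after the noise has acted on $\ket\Psi$, and $I_c$ is the coherent information. The optimal entanglement fidelity and infidelity are
\begin{equation}
F_\cC=\max_{\mathcal R}\bra\Psi\mathcal R\circ\mathcal N(\ket\Psi\!\bra\Psi)\ket\Psi,\qquad \epsilon_\cC=1-F_\cC .
\end{equation}
One may equally let $\mathcal R$ output the logical space and compare with $\ket\Phi$. Neither $S_\cC$ nor $F_\cC$ depends on which purification of $P/K$ is used. The main theorem of Ref.~\cite{zhaoliu} follows from the bounds
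\begin{equation}
\epsilon_\cC\le\sqrt{2S_\cC},\qquad S_\cC\le 2h_2(\epsilon_\cC)+2\epsilon_\cC\log(K^2-1),
\label{eq:fano}
\end{equation}
where $h_2$ is the binary entropy.

We consider noise channels $\mathcal N_t$ that form a semigroup in the noise strength $t\ge0$. By data processing, $S_\cC(t)$ and $\epsilon_\cC(t)$ are nondecreasing in $t$. A family $\{\cC_n\}$ has the \textit{intrinsic} and \textit{optimal} thresholds
\begin{equation}
t_{\rm int}=\sup\{t: S_{\cC_n}(t)\to0\},\qquad t_{\rm opt}=\sup\{t:\epsilon_{\cC_n}(t)\to0\}.
\end{equation}
Eq.~\eqref{eq:fano} gives $t_{\rm int}\le t_{\rm opt}$.

We call a code $\cC'$ on the same qudits, with projection $P'$ and dimension $K'$, a \textit{$\kappa$-deformation} of $\cC$ if
\begin{equation}
K'\le K,\qquad \tr(PP')\ge(1-\kappa)K .
\end{equation}
This implies $K'\ge(1-\kappa)K$. By Uhlmann's theorem, $P'/K'$ has a purification $\ket{\Psi'}$ on the same reference with
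\begin{equation}
|\braket{\Psi|\Psi'}|=\|PP'\|_1/\sqrt{KK'}\ge1-\kappa .
\label{eq:overlap}
\end{equation}
Hence $|F_\cC-F_{\cC'}|=\mathcal O(\sqrt\kappa)$ for every noise channel. An $o(1)$-deformation of a family therefore changes neither its rate nor its optimal threshold.

\section{Asymptotic recoverability of general codes}

In this section $\mathcal N_t=(e^{t\mathcal G})^{\otimes n}$, where $\mathcal G$ is any Lindblad generator on one qudit. This includes depolarization, dephasing, amplitude damping and coherent rotation.

\begin{theorem}
\label{thm1}
Fix $\mathcal G$ and $0<t<t'$. There is a constant $c=c(\mathcal G,t,t')$ such that, for every code $\cC$ on $n\ge2$ qudits with $\epsilon\equiv\epsilon_\cC(t')\le1/8$,
\begin{enumerate}[(1)]
\item there is a $4\epsilon$-deformation $\cC'$ of $\cC$ with
\begin{equation}
S_{\cC'}(t)\le c\,\epsilon\log(n/\epsilon);
\label{eq:main}
\end{equation}
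\item there is a code $\cC''$ on the same qudits with
\begin{equation}
\log K''\ge\log K-c\log^2n,\qquad \tr(PP'')\ge(1-12\epsilon)K'',\qquad S_{\cC''}(t)\le c/n^2 .
\end{equation}
\end{enumerate}
In the limit of large size,
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item if a family satisfies $\epsilon_{\cC_n}(t)=o(1/\log n)$ for every $t<t_{\rm opt}$, then it has an $o(1)$-deformation whose intrinsic and optimal thresholds both equal $t_{\rm opt}$.
\end{enumerate}
\end{theorem}

To prove the theorem, we measure the leakage of a possibly unnormalized vector $\ket x$ on $AQE$ by
\begin{equation}
\|x\|_*^2=\min\{\tr\sigma:\ \tr_Q\ket x\!\bra x\le \pi_A\otimes\sigma_E\},\qquad \pi_A=I_A/K .
\end{equation}
This is the conditional min-entropy of $A$ given $E$, written as a norm. Taking the trace shows that $\|x\|_*\ge\|x\|$. Let $U$ be the minimal Stinespring isometry of $e^{t\mathcal G}$.

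\begin{lemma}
\label{lemma1}
There is $\lambda=\lambda(\mathcal G,t,t')\in(0,1)$ with the following property. Every code with $\epsilon\equiv\epsilon_\cC(t')\le1/8$ has a $4\epsilon$-deformation $\cC'$, with a purification $\ket{\Psi'}$ of $P'/K'$, whose noisy state $\ket\Omega=U^{\otimes n}\ket{\Psi'}$ satisfies
\begin{equation}
\operatorname{Re}\braket{\Omega|u}\ge1-14\epsilon,\qquad\|u\|_*\le1
\label{eq:bulk}
\end{equation}
for some vector $\ket u$, and
\begin{equation}
\|\Omega-\Omega_j\|\le\frac{3\lambda^{j+1}}{1-\lambda}\sqrt\epsilon,\qquad \|\Omega_j\|_*\le6e\,(2d^2n)^j
\label{eq:tail}
\end{equation}
for some vectors $\ket{\Omega_j}$, $j=0,1,2,\dots$
\end{lemma}

\begin{remark}
The lemma says, roughly, that a leak of $j\log n$ nats has a probability of order $\epsilon$ times an exponentially small factor in $j$. Its proof is in Appendix~\ref{app:A}. The proof builds on three steps of Beigi and Tomamichel \cite{beigi}: pulling the fidelity test back through the decoder, projecting onto the range of the Stinespring isometry, and bounding the min-entropy cost of low-degree approximations to this projection. They need no noise margin and allow small fidelity. Their degree-$j$ approximation has error $e^{-\Omega(j^2/n)}$, which is useful only for $j\gtrsim\sqrt n$. The new point is that a noise margin improves this error to $\mathcal O(\sqrt\epsilon\lambda^j)$, uniformly in $n$, for a code close to the original one.
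\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\epsilon=0$, take $\cC'=\cC''=\cC$. We assume $\epsilon>0$ in (1) and (2).

(1) Let $\rho=\tr_Q\ket\Omega\!\bra\Omega$. Choose states $\sigma_*$ and $\sigma_j$ on $E$ with
\[
\tr_Q\ket u\!\bra u\le\pi_A\otimes\sigma_*,\qquad \tr_Q\ket{\Omega_j}\!\bra{\Omega_j}\le\|\Omega_j\|_*^2\,\pi_A\otimes\sigma_j ,
\]
and define the product state
\begin{equation}
\tau=\pi_A\otimes\Big[(1-\epsilon)\sigma_*+\epsilon\sum_{j\ge0}2^{-j-1}\sigma_j\Big].
\end{equation}
Mutual information is the smallest relative entropy to a product state, so $S_{\cC'}(t)\le S(\rho\|\tau)$. All $\ket{\Omega_j}$, and hence their limit $\ket\Omega$, lie in the support of $\tau$. We restrict to this support.

Let $\rho_Q$ be the marginal of $\ket\Omega$ on $Q$, and put $\Delta=\rho_Q\otimes\tau^{-1}$. Let $\xi$ be the outcome of measuring $\log\Delta$ in $\ket\Omega$. The Schmidt decomposition between $Q$ and $AE$ gives
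\begin{equation}
\E\,\xi=S(\rho\|\tau),\qquad \E\,e^{-\xi/2}=\tr\sqrt\rho\sqrt\tau,\qquad \E\,e^{-\xi}\le1 .
\end{equation}

We first control the typical values of $\xi$. H\"older's inequality gives $\|\sqrt\rho\sqrt\tau\|_1\le\|\rho^{1/4}\|_4\|\rho^{1/4}\tau^{1/4}\|_2\|\tau^{1/4}\|_4=(\tr\sqrt\rho\sqrt\tau)^{1/2}$. Since $\tau\ge(1-\epsilon)\tr_Q\ket u\!\bra u$, Uhlmann's theorem and Eq.~\eqref{eq:bulk} imply
\[
\tr\sqrt\rho\sqrt\tau\ge\|\sqrt\rho\sqrt\tau\|_1^2\ge(1-\epsilon)|\braket{\Omega|u}|^2\ge1-29\epsilon .
\]
Thus $y=1-e^{-\xi/2}$ satisfies
\begin{equation}
\E\,y\le29\epsilon,\qquad \E\,y^2\le2\,\E\,y\le58\epsilon .
\label{eq:moments}
\end{equation}

Next we control the tail. By Eq.~\eqref{eq:tail}, the $AE$ marginal of $\tau^{-1/2}\ket{\Omega_j}$ is at most $\beta_jI$, where $\beta_j=72e^2\epsilon^{-1}(8d^4n^2)^j$. Its $Q$ marginal has the same nonzero spectrum, so $\bra{\Omega_j}\Delta\ket{\Omega_j}\le\beta_j$. Set
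\[
\xi_0=2\log\frac{24d^2n}{\lambda\epsilon},\qquad\text{so that}\qquad e^{-(j+1)\xi_0}\beta_j\le\epsilon\lambda^{2j}.
\]
Apply the spectral projection of $\Delta$ above $e^{(j+1)\xi_0}$ to $\Omega=(\Omega-\Omega_j)+\Omega_j$. The triangle inequality gives
\begin{equation}
\sqrt{\Pr[\xi>(j+1)\xi_0]}\le\|\Omega-\Omega_j\|+\sqrt{e^{-(j+1)\xi_0}\beta_j}\le\frac{3\lambda^j\sqrt\epsilon}{1-\lambda}.
\end{equation}
Summing the probabilities over $j\ge0$ yields $\E(\xi-\xi_0)_+\le9\epsilon\xi_0/(1-\lambda)^3$.

Finally, $\xi=-2\log(1-y)$ is at most $2y+y^2$ for $y\le0$. For $0\le y<1$, its power series shows that it is at most $2y+y^2(1+\xi)$. In both cases $\xi\le2y+(1+\xi_0)y^2+(\xi-\xi_0)_+$. With Eq.~\eqref{eq:moments} we obtain
\begin{equation}
S_{\cC'}(t)\le58\epsilon(2+\xi_0)+\frac{9\epsilon\xi_0}{(1-\lambda)^3},
\end{equation}
which proves Eq.~\eqref{eq:main}.

(2) Let $A'\subset A$ be the $K'$-dimensional support of $\ket{\Psi'}$ on the reference. Let $\Xi$ be a Haar-random projection of rank $K''$ on $A'$. We use the following case of the decoupling theorem \cite{dupuis}. If a state obeys $\omega_{A'E}\le I\otimes\sigma_E$, then
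\begin{equation}
\E\,\Big\|\frac{K'}{K''}\,\Xi\omega\Xi-\frac{\Xi}{K''}\otimes\omega_E\Big\|_1\le\sqrt{K''\tr\sigma}.
\label{eq:decouple}
\end{equation}

Choose $j=\mathcal O(\log n)$ with $\|\Omega-\Omega_j\|\le n^{-3}$. Project $\ket{\Omega_j}$ onto $A'$, which increases neither this distance nor $\|\Omega_j\|_*$, and normalize it. The resulting unit vector $\ket x$ has $\|x-\Omega\|\le2n^{-3}$ and $0\le\log\|x\|_*=\mathcal O(\log^2n)$. Put $K''=\lfloor K/(n^6\|x\|_*^2)\rfloor\le K'$. If this is zero, any one-dimensional subspace of $\cC$ proves the claim.

Otherwise, Eq.~\eqref{eq:decouple} is at most $n^{-3}$ for $\omega=\tr_Q\ket x\!\bra x$. We have $\|\omega-\rho\|_1\le4n^{-3}$, and $(K'/K'')\E\|\Xi M\Xi\|_1\le\|M\|_1$ for Hermitian $M$. So the left side of Eq.~\eqref{eq:decouple} is at most $9n^{-3}$ for $\omega=\rho$.

The vector $\sqrt{K'/K''}\,\Xi\ket{\Psi'}$ purifies the maximally mixed state of a random subcode $\cC''\subset\cC'$, and
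\[
\E[1-\tr(PP'')/K'']=1-\tr(PP')/K'\le4\epsilon .
\]
By Markov's inequality, some $\Xi$ meets both average bounds up to a factor of $3$. Its $AE$ state is within $27n^{-3}$ of a product state, in dimension at most $d^{3n}$. Fannes' inequality \cite{fannes} gives $S_{\cC''}(t)=\mathcal O(n^{-2})$.

(3) We may assume $t_{\rm opt}>0$. Take $0<t_1<t_2<\cdots$ increasing to $t_{\rm opt}$, and apply (1) to the pair $(t_m,t_{m+1})$. By hypothesis there are increasing sizes $n_m$ such that, for $n\ge n_m$, this gives a $(1/m)$-deformation with $S(t_m)\le1/m$. Use it for $n_m\le n<n_{m+1}$. Monotonicity in $t$ gives $S(t)\to0$ for all $t<t_{\rm opt}$. The deformation preserves $t_{\rm opt}$, and $t_{\rm int}$ cannot exceed it.
\end{proof}

Part (1) keeps all but a fraction $4\epsilon$ of the code dimension. Part (2) needs no rate of decay of $\epsilon$, and gives up $\mathcal O(\log^2n)$ logical qudits instead. Thus every asymptotically recoverable family approximately contains a family of the same rate whose AQEC relative entropy vanishes at any given weaker noise.

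\section{Stabilizer codes}

\subsection{noise model and maximum likelihood decoder}

Let $d$ be prime, and label the Weyl operators $T(v)$ by $v\in\mathcal V=\mathbb Z_d^{2n}$. A stabilizer code with $k$ logical qudits is specified by an isotropic subspace $\mathcal M\subset\mathcal V$. Its logical classes form $\mathcal L=\mathcal M^\perp/\mathcal M$. Modulo $\mathcal M$, an error $\eta\in\mathcal V$ is described by a syndrome $s$ and a logical class $l$.

We allow any finite list of faults $v_i\in\mathcal V$, of any weight and range, occurring at rates $\omega_i\ge\omega_0>0$:
\begin{equation}
\frac{d\rho}{dt}=\sum_i\omega_i\left[T(v_i)\rho T(v_i)^\dagger-\rho\right].
\label{eq:weyl}
\end{equation}
At time $t$ the error is $\eta=\sum_ix_iv_i$, where the $x_i$ are independent Poisson variables of mean $\omega_it$, reduced modulo $d$. The model covers depolarizing and bit-flip noise, as well as correlated faults on several qudits.

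The maximum likelihood decoder (MLD) picks the most probable $l$ for each $s$. We use the known relations
\begin{equation}
S_\cC=H(L|S),\qquad F_\cC=\sum_s\max_l\Pr(s,l)\ge e^{-H(L|S)} .
\label{eq:known}
\end{equation}
The first identity and the inequality are Lemma 2 of Ref.~\cite{zhaoliu} and the proof of its Theorem 2. The second identity says that no recovery channel beats the MLD \cite[Proposition 3.1]{tomamichel}. To see this, note that the $K^2$ corrupted states with syndrome $s$ are an orthonormal basis of $A$ times that syndrome sector. The fidelity test of any recovery has partial trace $I/K$ over $A$, so the fidelities of these states sum to $1$.

\subsection{equality of the thresholds}

The tool is the following reverse hypercontractive inequality.

\begin{lemma}
\label{lemma2}
Let $(x_i,y_i)$ be finitely many independent pairs of finite random variables. Suppose that $\Pr(y_i=b\,|\,x_i=a)\ge\gamma\Pr(y_i=b)$ for all $i,a,b$, where $0<\gamma<1$. Then every $f\ge0$ satisfies
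\begin{equation}
\E\log\E[f(y)\,|\,x]\ge\frac1\gamma\log\E\,f(y)^\gamma .
\label{eq:rhc}
\end{equation}
\end{lemma}

\begin{remark}
This is a minor variant of an inequality of Mossel, Oleszkiewicz and Sen \cite{mos}, and we give a direct proof in Appendix~\ref{app:B}. Using such inequalities to smooth decoding sets is due to Liu, van Handel and Verd\'u \cite{lvv}. Liu and \"Ozg\"ur \cite{liuozgur} used the smoothed functions to bound a conditional entropy. Below, the smoothing is done by the noise between $t$ and $t'$, and linearity of the code makes it respect the logical classes exactly.
\end{remark}

\begin{theorem}
\label{thm2}
Consider stabilizer codes in prime dimension $d$ under the noise \eqref{eq:weyl}. For $0\le t<t'$, let $\gamma>0$ be the smallest probability of a residue modulo $d$ of a Poisson variable of mean $\omega_0(t'-t)$. For qubits, $\gamma=(1-e^{-2\omega_0(t'-t)})/2$.
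\begin{enumerate}[(1)]
\item Every such code, of any length, dimension and distance, satisfies
\begin{equation}
\log\frac1{F_\cC(t)}\le S_\cC(t)\le\frac1\gamma\log\frac1{F_\cC(t')} .
\label{eq:sandwich}
\end{equation}
\item For every family with $\omega_0$ independent of $n$, the intrinsic, optimal and MLD thresholds are equal.
\item More generally, for every positive sequence $a_n$ such a family satisfies
\[
\sup\{t:S_{\cC_n}(t)=o(a_n)\}=\sup\{t:-\log F_{\cC_n}(t)=o(a_n)\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound is contained in Eq.~\eqref{eq:known}. For the upper bound, let $\mathcal D\subset\mathcal V$ be the set of errors corrected by the MLD for time $t'$. It is a union of cosets of $\mathcal M$, and contains exactly one logical class for each syndrome. Therefore
\begin{equation}
\sum_{l\in\mathcal L}1_{\mathcal D}(\eta+l)=1\qquad\text{for all }\eta\in\mathcal V .
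\label{eq:partition}
\end{equation}
Write the fault variables at time $t'$ as $y_i=x_i+z_i$, with independent increments $z_i$, and define
\[
q(\eta)=\Pr_z\Big[\eta+\sum_iz_iv_i\in\mathcal D\Big].
\]
This function depends on $\eta$ only through $(s,l)$. Averaging Eq.~\eqref{eq:partition} over translations shows that it sums to $1$ over $l$. It is thus a conditional distribution of $l$ given $s$, and Gibbs' inequality gives $H(L|S)\le-\E\log q(\eta)$ at time $t$.

Now take $f(y)=1_{\mathcal D}(\sum_iy_iv_i)$. Then $\E[f(y)|x]=q(\eta)$ and $\E f^\gamma=F_\cC(t')$. Lemma~\ref{lemma2} applies because $\Pr(y_i=b|x_i=a)=\Pr(z_i=b-a)\ge\gamma$. This proves (1).

Since $\gamma$ is independent of $n$ and $t'-t$ is arbitrary, (3) follows. Part (2) is the case $a_n=1$.
\end{proof}

Above the intrinsic threshold, Ref.~\cite{zhaoliu} could only bound the failure probability from below by order $1/k$. Theorem~\ref{thm2} shows that it does not tend to zero. The choice $a_n=k$ interprets the entropy density of that work: its threshold is the point where the success probability becomes exponentially small in $k$. For $a_n=n$ and single-site noise, part (3) also follows from the strong converse of Ref.~\cite{tomamichel}.

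For qubits, the order of $1/\gamma$ in Eq.~\eqref{eq:sandwich} is optimal. Take bit flips with probability $p\in(0,1/2)$ at time $t$, and let $t'=t+n^{-1/2}$. Choose $\lfloor(nh_2(p)-\sqrt n)/\log2\rfloor$ uniformly random $Z$-type checks. Then $S_\cC(t)=H(\eta)-H(S)\ge\sqrt n$. By the central limit theorem, the errors that have probability at least $e^{-nh_2(p)+2\sqrt n}$ at time $t'$ carry a total probability bounded away from zero. There are at most $e^{nh_2(p)-2\sqrt n}$ of them, so a given one shares its syndrome with another with probability at most $2e^{-\sqrt n}$. Hence some choice of checks has $-\log F_\cC(t')=\mathcal O(1)$, while $S_\cC(t)\ge1/(t'-t)$.

\section{Imperfect encodings}

We now show that Theorem~\ref{thm2} does not extend to AQEC codes, and that Theorem~\ref{thm1}(1) is sharp. The noise is qubit depolarization, $\rho\mapsto(1-p)\rho+pI/2$ with $p=1-e^{-t}$, which both theorems cover.

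\begin{theorem}
\label{thm3}
There is $p_0>0$ with the following property. For every sequence $\mu_n\to0$ with $\mu_n\ge n^{-1/4}$, there are two constant-rate code families with $\epsilon_{\cC_n}=\mathcal O(\mu_n)$ for each $p<p_0$. For each $p\in(0,1)$ there is $c_p>0$ such that, for all large $n$,
\begin{enumerate}[(1)]
\item the first family has $S_{\cC_n}\ge c_p\,\mu_nn$;
\item every $\frac12$-deformation $\cC_n'$ of the second family has $S_{\cC'_n}\ge c_p\,\mu_n\log n$.
\end{enumerate}
\end{theorem}

Both families modify the encoder $V_0$ of a stabilizer code of constant rate and linear distance \cite{cs}. By Hoeffding's inequality, such a code has exponentially small infidelity for all $p$ below some $p_0>0$. We abbreviate $\mu=\mu_n$.

The first encoder fails with a small amplitude and records the failure on one flag qubit:
\begin{equation}
V=\sqrt{1-\mu}\;V_0\otimes\ket0+\sqrt\mu\;V_1\otimes\ket1 .
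\label{eq:flag}
\end{equation}
Here $V_1$ leaves the $k$ logical qubits unencoded and pads them with zeros. A small deformation removes this defect.

The second encoder has a defect that cannot be removed in this way. It uses a cyclic version of the unary clock of Ref.~\cite{ksv}. Define strings $s_x\in\{0,1\}^m$ for $x\in\mathbb Z_{2m}$ by starting from $s_0=0^m$ and letting step $x$, from $s_{x-1}$ to $s_x$, flip bit $x\bmod m$. The clock states of winding number $a=\pm1$ are
\begin{equation}
\ket{\chi_a}=\frac1{\sqrt{2m}}\sum_{x\in\mathbb Z_{2m}}e^{ia\theta x}\ket{s_x},\qquad\theta=\frac\pi m .
\end{equation}
Label the logical basis by $a\in\{\pm1\}^k$, and attach clocks to the first $r$ logical qubits:
\begin{equation}
V\ket a=V_0\ket a\otimes\ket{\chi_{a_1}}\otimes\cdots\otimes\ket{\chi_{a_r}} .
\label{eq:clock}
\end{equation}

\begin{lemma}
\label{lemma3}
Let $m\ge4$ and $0<p<1$, and let $\epsilon_0$ be the MLD failure probability of $V_0$. The code \eqref{eq:clock} has $\epsilon_\cC\le\epsilon_0+C_pr\theta^2$, where $C_p$ depends only on $p$. Every $\frac12$-deformation of it satisfies
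\begin{equation}
S_{\cC'}\ge\frac{\alpha^2}4\log\frac{\alpha^2r}{8e},\qquad
\alpha=\nu\sqrt r\,\sin\theta\,[1-\nu(1-\cos\theta)]^{r-1},\qquad \nu=p^3(1-p).
\label{eq:clockbound}
\end{equation}
\end{lemma}

The proof of the lemma is in Appendix~\ref{app:C}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Depolarization is erasure with probability $p$, followed by replacing the erased qubits with $I/2$. Data processing therefore gives, for any code,
\begin{equation}
S_\cC\ge\E_X\,I(A:Q_X),
\label{eq:erasure}
\end{equation}
where $X$ is the random erased set and the mutual information is taken in the noiseless encoded state.

(1) For the code \eqref{eq:flag}, discard the flag and decode $V_0$. This gives $\epsilon_\cC\le\mu+\epsilon_0$. For the entropy, note that $X$ contains the flag with probability $p$. In that case, measure the flag. The outcome is independent of $A$, and equals $1$ with probability $\mu$. On this outcome, each unencoded logical qubit in $X$ contributes $2\log2$ to the mutual information. Hence $S_\cC\ge2p^2\mu k\log2$.

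(2) Take $r=\lfloor\sqrt n\rfloor$ and $m=\lceil\pi\sqrt{r/\mu}\rceil$. The clocks occupy $rm=\mathcal O(n^{7/8})$ qubits, and we use $V_0$ on the remaining ones. Then $r\theta^2=(1+o(1))\mu$, so $\epsilon_\cC=\mathcal O(\mu)$ for $p<p_0$. Also $\alpha^2=(1+o(1))\nu^2\mu$, so $\alpha^2r\ge(1+o(1))\nu^2n^{1/4}$. Eq.~\eqref{eq:clockbound} gives the claim.
\end{proof}

With $\mu_n=n^{-1/4}$, the first family has a positive optimal threshold and a polynomially small infidelity. Its intrinsic threshold is zero. So the intrinsic threshold does not bound decoding thresholds from above for general AQEC codes, and Eq.~\eqref{eq:main} is false without the deformation.

The second family attains Eq.~\eqref{eq:main} up to a constant. With $\mu_n=1/\log n$, every $o(1)$-deformation of it has a positive optimal threshold and zero intrinsic threshold. Thus an infidelity $o(1/\log n)$ always allows a deformation with $S\to0$ at weaker noise, whereas $\mathcal O(1/\log n)$ does not.

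\section{Discussion}

With a fixed margin in the noise strength, the worst-case ratio between the AQEC relative entropy and a small infidelity falls into three regimes. It is bounded for stabilizer codes under Weyl noise. For general codes it can be of order $\log K$, as Fano's inequality allows. If a small deformation is permitted and the infidelity is at least inverse polynomial, the worst case is of order $\log n$. In particular, the saturation of coherent information locates the optimal threshold of every stabilizer family under the noise \eqref{eq:weyl}, including finite-rate LDPC codes.

The constants in our bounds diverge as the margin closes, so the bounds say nothing about the critical point itself. The deformation in Theorem~\ref{thm1} is built from an optimal decoder, and it need not preserve a stabilizer or LDPC structure. We have not determined which undeformed codes have equal thresholds under non-Weyl noise such as amplitude damping.

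\appendix

\section{Proof of Lemma \ref{lemma1}}
\label{app:A}

\subsection{properties of the leakage norm}

The function $\|\cdot\|_*$ is homogeneous. For nonzero $a=\|x\|_*$ and $b=\|y\|_*$, the operator inequality
\[
\ket{x+y}\!\bra{x+y}\le\frac{a+b}a\ket x\!\bra x+\frac{a+b}b\ket y\!\bra y
\]
gives $\|x+y\|_*\le a+b$. So it is a norm.

A contraction $O$ on any one of $A$, $Q$ or $E$ does not increase this norm. On $A$, this follows from $O\pi_AO^\dagger\le\pi_A$. On $E$, it follows from $\tr O\sigma O^\dagger\le\tr\sigma$. On $Q$, a contraction can only decrease the $AE$ marginal. Moving a tensor factor from the environment to $Q$ does not increase the norm either, since the partial trace preserves operator inequalities.

An operator $h$ with $\|h\|\le1$ on one qudit and its environment has an expansion $h=\sum_{a,b}\ket a\!\bra b\otimes h_{ab}$ with $\|h_{ab}\|\le1$. Hence
\begin{equation}
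\|hx\|_*\le d^2\|x\|_* .
\label{eq:local}
\end{equation}

\subsection{a single-site gap}

Let $s=t'-t$. Take linearly independent Kraus operators $E_\alpha$ of $e^{t\mathcal G}$ and $D_\beta$ of $e^{s\mathcal G}$, with isometries
\[
U=\sum_\alpha E_\alpha\otimes\ket\alpha_E,\qquad W=\sum_\beta D_\beta\otimes\ket\beta_{E'} .
\]
Then $U'=WU$ dilates $e^{t'\mathcal G}$. Let $\Sigma$ project onto the support of $\tr_Q(U'U'^\dagger)$ in $EE'$, and set
\[
\Gamma=W^\dagger\Sigma,\qquad h=I-UU^\dagger .
\]
From $\Sigma U'=U'$ we get $\Gamma U'=U$ and $\Gamma^\dagger U=U'$. We claim that, for some $\lambda\in(0,1)$,
\begin{equation}
\Gamma\Gamma^\dagger\le(I-h)+\lambda^2h .
\label{eq:gap}
\end{equation}
The operator $\Gamma\Gamma^\dagger=W^\dagger\Sigma W$ lies between $0$ and $I$, and it fixes the range of $U$. As the space is finite dimensional, it suffices to show that it fixes no other vector.

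We first find the span $\mathcal K_t$ of the Kraus operators of $e^{t\mathcal G}$. This is the support of the Choi matrix, so it does not depend on the Kraus representation. Write $\mathcal G(\rho)=G\rho+\rho G^\dagger+\sum_iJ_i\rho J_i^\dagger$ and $J_i(\tau)=e^{-\tau G}J_ie^{\tau G}$. The Dyson series represents $e^{t\mathcal G}$ by the continuous family of Kraus operators
\[
e^{tG}J_{i_m}(t_m)\cdots J_{i_1}(t_1),\qquad m\ge0,\quad 0\le t_1\le\dots\le t_m\le t .
\]
For $t>0$, a linear functional that vanishes on this family vanishes for all real $t_1,\dots,t_m$, by analyticity. Hence $\mathcal K_t=e^{tG}\mathcal A$, where $\mathcal A$ is the unital algebra generated by all $J_i(\tau)$. This algebra is invariant under conjugation by $e^{\tau G}$.

Now let $\ket\phi=\sum_\alpha\ket{\phi_\alpha}\ket\alpha$ be fixed by $W^\dagger\Sigma W$. Then $\Sigma W\ket\phi=W\ket\phi$. If $\sum c_{\alpha\beta}D_\beta E_\alpha=0$, the functional $\sum c_{\alpha\beta}\bra{\alpha\beta}$ annihilates the range of $\Sigma$, and so $\sum c_{\alpha\beta}D_\beta\ket{\phi_\alpha}=0$. Define a linear map $\varphi$ on $\mathcal K_t$ by $\varphi(E_\alpha)=\ket{\phi_\alpha}$. We have shown that
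\[
\sum_iX_iY_i=0\ \Longrightarrow\ \sum_iX_i\,\varphi(Y_i)=0\qquad(X_i\in\mathcal K_s,\ Y_i\in\mathcal K_t).
\]
For $Y\in\mathcal K_t$, the operator $e^{sG}Ye^{-tG}$ lies in $\mathcal K_s$. We may therefore apply the implication to
\[
e^{sG}\cdot Y-(e^{sG}Ye^{-tG})\cdot e^{tG}=0 .
\]
This gives $\varphi(Y)=Ye^{-tG}\varphi(e^{tG})$. Thus $\ket\phi=Ue^{-tG}\varphi(e^{tG})$ is in the range of $U$, which proves Eq.~\eqref{eq:gap}.

\subsection{analytic continuation}

From here on, $U$, $U'$ and $\Gamma$ denote their $n$-fold tensor powers, and $h_i$ is $h$ on site $i$. Let $U_{\mathcal R}$ be a Stinespring isometry of an optimal recovery at time $t'$, with output in the logical space. Put
\[
\Pi=U_{\mathcal R}^\dagger(\ket\Phi\!\bra\Phi\otimes I)U_{\mathcal R},\qquad \ket w=\Pi U'\ket\Psi,\qquad \ket u=\Gamma\ket w .
\]
Since $0\le\Pi\le I$ and $\Gamma^\dagger U=U'$,
\begin{equation}
\bra\Psi U^\dagger\ket u=\bra\Psi U'^\dagger\ket w=1-\epsilon,\qquad\|w-U'\Psi\|^2\le\epsilon .
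\label{eq:w}
\end{equation}
The vector $\ket w$ is $U_{\mathcal R}^\dagger$ applied to the product of $\ket\Phi$ with a vector of norm at most $1$. Its leakage norm with respect to the environment $EE'$ is thus at most $1$. To obtain $\ket u$, we apply $\Sigma$ to the environment, move $E'$ to $Q$, and apply $W^\dagger$ there. Therefore $\|u\|_*\le1$.

Define
\begin{equation}
z(\zeta)=\frac{\lambda-\zeta}{\lambda(1-\lambda\zeta)},\qquad
g(\zeta)=\prod_{i=1}^n\big[I-h_i+z(\zeta)h_i\big]\ket u=\sum_{j\ge0}g_j\zeta^j .
\end{equation}
The function $g$ is analytic for $|\zeta|<1/\lambda$. We have $z(0)=1$ and $z(\lambda)=0$. On the closed unit disk,
\[
|z|\le1/\lambda,\qquad |z-1|=\frac{(1-\lambda^2)|\zeta|}{\lambda|1-\lambda\zeta|}\le\frac{2|\zeta|}\lambda .
\]

We estimate the coefficients $g_j$ in two norms. By Eq.~\eqref{eq:gap}, the operator $\prod_i[I-h_i+zh_i]\,\Gamma$ is a contraction for $|z|\le1/\lambda$. It maps $U'\ket\Psi$ to $U\ket\Psi$. Eq.~\eqref{eq:w} and Cauchy's estimate on the unit circle give
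\begin{equation}
\|g(\zeta)-U\Psi\|\le\sqrt\epsilon\quad(|\zeta|\le1),\qquad \|g_j\|\le\sqrt\epsilon\quad(j\ge1).
\label{eq:cauchy1}
\end{equation}
On the small circle $|\zeta|=\lambda/(2d^2n)$, Eq.~\eqref{eq:local} gives $\|g(\zeta)\|_*\le(1+d^2|z-1|)^n\le e$. Cauchy's estimate on that circle gives
\begin{equation}
\lambda^j\|g_j\|_*\le e\,(2d^2n)^j\qquad(j\ge0).
\label{eq:cauchy2}
\end{equation}

\subsection{the deformed code}

Since $z(\lambda)=0$, the vector $g(\lambda)$ lies in the range of $U$. Write it as $U(I\otimes\tilde V)\ket\Phi$. Eq.~\eqref{eq:cauchy1} says that $\|\tilde V-V\|_2^2\le\epsilon K$.

Let $s_i$ and $\ket{e_i}$ be the $K$ singular values and right singular vectors of $\tilde V$. From $\|(\tilde V-V)e_i\|\ge|1-s_i|$ we get $\sum_i(1-s_i)^2\le\epsilon K$. Set
\[
O=\sum_{s_i\ge1/2}s_i^{-1}\ket{e_i}\!\bra{e_i},\qquad V'=\tilde VO ,
\]
and let $\cC'$ be the range of the partial isometry $V'$. Then $\|V'-\tilde V\|_2^2\le\sum_i(1-s_i)^2$, so $\|V'-V\|_2^2\le4\epsilon K$. It follows that
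\[
K-\tr(PP')=\|(I-P')(V-V')\|_2^2\le4\epsilon K .
\]
Hence $\cC'$ is a $4\epsilon$-deformation, and $K'\ge K/2$.

Take $\ket{\Psi'}=\sqrt{K/K'}\,(I\otimes V')\ket\Phi$. Its noisy state is $\ket\Omega=O_A\,g(\lambda)$, where $O_A=\sqrt{K/K'}\,O^T$ acts on $A$ and has norm at most $2\sqrt2<3$. Define
\[
\ket{\Omega_j}=O_A\sum_{i=0}^jg_i\lambda^i .
\]
Summing the geometric series in Eqs.~\eqref{eq:cauchy1} and \eqref{eq:cauchy2} proves Eq.~\eqref{eq:tail}.

The vector $(I\otimes V')\ket\Phi$ is within $2\sqrt\epsilon$ of $\ket\Psi$, so its normalization $\ket{\Psi'}$ is within $4\sqrt\epsilon$. Since $\ket u=g(0)$, Eq.~\eqref{eq:cauchy1} gives $\|\Omega-u\|\le5\sqrt\epsilon$. Eq.~\eqref{eq:w} gives $\|u\|\ge1-\epsilon$. Therefore
\[
2\operatorname{Re}\braket{\Omega|u}=1+\|u\|^2-\|\Omega-u\|^2\ge2-27\epsilon ,
\]
which proves Eq.~\eqref{eq:bulk}. \qed

\section{Proof of Lemma \ref{lemma2}}
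\label{app:B}

We first show that, for $s\ge0$,
\begin{equation}
\log[\gamma+(1-\gamma)s]\ge\frac{s^\gamma-1}\gamma-\gamma(s-1).
\label{eq:scalar}
\end{equation}
The two sides agree at $s=1$, and their difference has derivative
\[
\frac{1-\gamma}{\gamma+(1-\gamma)s}+\gamma-s^{\gamma-1}.
\]
For $s>1$ this is at least $(1-\gamma)/s+\gamma-s^{\gamma-1}\ge0$, by the weighted arithmetic-geometric mean inequality. For $0<s<1$ it is at most $0$, because $\gamma+(1-\gamma)s\ge s^{1-\gamma}$ and $\gamma\le\gamma s^{\gamma-1}$. This proves Eq.~\eqref{eq:scalar}.

For a single pair, write $\Pr(b|a)=\gamma\Pr(b)+(1-\gamma)M(b|a)$. Then $M$ is a stochastic kernel that maps the law of $x$ to the law of $y$. The case $\E f=0$ is trivial, so rescale to $\E f=1$. Concavity of the logarithm and Eq.~\eqref{eq:scalar} give
\[
\E\log\E[f|x]\ge\E\log[\gamma+(1-\gamma)f(y)]\ge\frac{\E f^\gamma-1}\gamma\ge\frac1\gamma\log\E f^\gamma .
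\]

For several pairs we use induction. Let $\bar y$ denote all coordinates of $y$ except the first. Put $f_1(x_1,\bar y)=\sum_b\Pr(b|x_1)f(b,\bar y)$. The functional $N(\phi)=(\E\,\phi(\bar y)^\gamma)^{1/\gamma}$ is concave on nonnegative functions. Applying in turn the induction hypothesis, this concavity and the single-pair case, we find
\[
\E\log\E[f|x]\ge\E\log N\big(f_1(x_1,\cdot)\big)\ge\E\log\E\big[N\big(f(y_1,\cdot)\big)\,\big|\,x_1\big]\ge\frac1\gamma\log\E f^\gamma .
\]
This proves Eq.~\eqref{eq:rhc}. \qed

\section{Proof of Lemma \ref{lemma3}}
\label{app:C}

\subsection{recovery of the clock code}

The Hamming distance between $s_x$ and $s_{x'}$ equals the cyclic distance $|x-x'|$ in $\mathbb Z_{2m}$. For a string $y\in\{0,1\}^m$, let $\hat x(y)$ label a nearest clock string. The noise flips each bit independently with probability $p/2$. If the true position is $x$, the Bhattacharyya bound gives $\Pr[\hat x=x']\le\beta^{|x-x'|}$ with $\beta=\sqrt{p(2-p)}<1$. Hence
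\[
\E|\hat x-x|^2\le C_p\equiv2\sum_{j\ge1}j^2\beta^j .
\]

The recovery first decodes $V_0$. This succeeds with probability $1-\epsilon_0$, independently of the errors on the clocks. It then applies $\ket{a_i}\ket y\mapsto e^{-ia_i\theta\hat x(y)}\ket{a_i}\ket y$ to logical qubit $i$ and its clock, and discards the clock.

Fix the Pauli error $T(\eta)$ on one clock. Consider the state of this clock, its logical qubit and the matching reference qubit just before the clock is discarded. Its overlap with a Bell pair times $T(\eta)\sum_x\ket{s_x}/\sqrt{2m}$ is $\E_x\cos[\theta(x-\hat x)]$. The squared overlap is at least $1-\theta^2\E_x|x-\hat x|^2$. Averaging over errors and multiplying over the independent clocks gives $\epsilon_\cC\le\epsilon_0+C_pr\theta^2$.

\subsection{leakage of every deformation}

By Eq.~\eqref{eq:erasure}, it suffices to treat erasure noise, where the environment holds $X$ and the qubits in $X$. We construct a test on the reference and this environment.

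Consider one clock. Call a step erased if the qubit it flips lies in $X$. Call a position $x$ \textit{exposed} if steps $x-1$, $x$ and $x+1$ are erased and step $x+2$ is not. This has probability $\nu=p^3(1-p)$. Exposed positions are never adjacent, so their pairs $\{x-1,x\}$ are disjoint.

If $x$ is exposed, then $s_{x-1}$ and $s_x$ agree outside $X$. Moreover, each of them differs on $X$ from every other clock string, since a shortest path to that string begins with an erased step. The vectors
\[
\ket{\pm_x}=\frac{\ket{s_{x-1}}_X\pm\ket{s_x}_X}{\sqrt2}\qquad(x\text{ exposed})
\]
are therefore orthonormal, and
\[
b=\sum_{x\text{ exposed}}\ket{+_x}\!\bra{-_x}
\]
is a partial isometry on the erased qubits. For the same reasons, $b$ and $b^\dagger$ preserve the span of the clock strings. On that span they act by the same formula with the restriction to $X$ dropped.

Let $R\ket{s_{x-1}}=\ket{s_x}$. Averaging over $X$ gives, on this span, $\E\,b^\dagger=\frac\nu2(R^{-1}-R)$ and $\E\,b^\dagger b=\frac\nu2(2-R-R^{-1})$. Hence
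\begin{equation}
\E\,b^\dagger\ket{\chi_a}=ia\nu\sin\theta\ket{\chi_a},\qquad \E\,b^\dagger b\ket{\chi_a}=\nu(1-\cos\theta)\ket{\chi_a}.
\label{eq:eigen}
\end{equation}

Let $b_j$ be this operator for clock $j$, and define
\begin{equation}
Y_a=\frac1{\sqrt r}\sum_{j=1}^ra_j\,b_j\prod_{j'\ne j}(I-b_{j'}^\dagger b_{j'}),\qquad Y=\sum_a\ket a\!\bra a_A\otimes Y_a .
\end{equation}
Since $b_j(I-b_j^\dagger b_j)=0$, the cross terms in $Y_aY_a^\dagger$ vanish and $\|Y_a\|\le1$. So $Y^\dagger Y$ is a valid test. Averaging over uniform $a$ gives
\begin{equation}
\E_a\,Y_a^\dagger Y_a=\frac1r\sum_jb_j^\dagger b_j\prod_{j'\ne j}(I-b_{j'}^\dagger b_{j'})\le\frac Ir,
\label{eq:small}
\end{equation}
because the summands are mutually orthogonal projections. The clocks are erased independently, so Eq.~\eqref{eq:eigen} also gives
\begin{equation}
\E_X\,Y^\dagger\ket\Psi=i\alpha\ket\Psi .
\label{eq:rigid}
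\end{equation}

Now let $\cC'$ be any $\frac12$-deformation, with $\ket{\Psi'}$ as in Eq.~\eqref{eq:overlap}. By Eq.~\eqref{eq:rigid}, the test accepts its joint state on $AE$ with probability
\[
q_1=\E_X\|Y\Psi'\|^2\ge\big|\E_X\bra\Psi Y\ket{\Psi'}\big|^2=\alpha^2|\braket{\Psi|\Psi'}|^2\ge\alpha^2/4 .
\]
The reference marginal of $\ket{\Psi'}$ is at most $I/K'\le2I/K$. By Eq.~\eqref{eq:small}, the test accepts the product of the $A$ and $E$ marginals with probability $q_0\le2/r$. Data processing yields
\[
S_{\cC'}\ge q_1\log\frac{q_1}{q_0}+(1-q_1)\log\frac{1-q_1}{1-q_0}\ge q_1\log\frac{q_1r}{2e}.
\]
The last expression increases with $q_1$ for $q_1\ge2/r$. This proves Eq.~\eqref{eq:clockbound} when $\alpha^2/4\ge2/r$. Otherwise the right side of Eq.~\eqref{eq:clockbound} is negative and there is nothing to prove. \qed

\end{document}
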